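\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\comp}{comp}

\title{The extremal function for dominating clique models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the largest average degree of a graph with no dominating $K_t$-model is $(2+o(1))\,t\ln t$. The best previous bounds were $O(t\log^2t)$, due to Gir\~ao, Norin, Tamitegama and Tan, and $(1-o(1))\,t\ln t$, due to Illingworth and Wood. In particular, this proves the conjecture of Illingworth and Wood that average degree $O(t\log t)$ forces a dominating $K_t$-model. We also show that for almost regular graphs the threshold is $(1+o(1))\,t\ln t$.
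\end{abstract}

\section{Introduction}

A \emph{dominating $K_t$-model} in a graph $G$ is a sequence $(X_1,\dots,X_t)$ of disjoint non-empty vertex sets, each inducing a connected subgraph, such that every vertex of $X_j$ has a neighbour in $X_i$ whenever $i<j$. Let $h(G)$ be the largest $t$ for which $G$ has such a model. Let $d(t)$ be the supremum of the average degrees of graphs with $h(G)<t$.

\paragraph{Previous results.}
Illingworth and Wood~\cite{IW} introduced dominating models and proved
\[
(1-o(1))\,t\ln t\le d(t)\le 2^{t-2}.
\]
They conjectured that $d(t)=O(t\log t)$, and proved such a bound for graphs whose minimum degree is linear in their order. Gir\~ao, Norin, Tamitegama and Tan~\cite{GNTT} proved $d(t)=O(t\log^2t)$ and asked for the remaining gap to be closed. To our knowledge, theirs was the best upper bound both on $d(t)$ and on the chromatic number of graphs with $h(G)<t$; see the recent accounts in~\cite{IS,KWY}. The dominating Hadwiger conjecture, that such graphs are $(t-1)$-colourable, is false~\cite{IS}.

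\paragraph{New results.}
We improve both bounds on $d(t)$ and determine it asymptotically.

\begin{theorem}\label{thm:main}
$d(t)=(2+o(1))\,t\ln t$ as $t\to\infty$.
\end{theorem}

So the order of magnitude conjectured in~\cite{IW} is correct, but the lower bound given there is too small by a factor of two. Applying Theorem~\ref{thm:main} to subgraphs shows that graphs with no dominating $K_t$-model have degeneracy, and hence chromatic and list chromatic number, at most $(2+o(1))\,t\ln t$.

The factor two comes from unbalanced bipartite graphs. It disappears for almost regular graphs.

\begin{theorem}\label{thm:regular}
For every $\eps>0$ there is $\eta>0$ such that the following holds for all sufficiently large integers $k$. Every graph $G$ with minimum degree at least $k$ and maximum degree at most $\eta k\ln k$ satisfies $h(G)\ge(1-\eps)k/\ln k$.
\end{theorem}

The leading constant in Theorem~\ref{thm:regular} is best possible. For pseudorandom regular graphs, its conclusion follows from work of Dragani\'c and Krivelevich~\cite{DrK} on disjoint connected dominating sets.

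\paragraph{Outline.}
As in~\cite{GNTT}, we find the sets $X_i$ one at a time, starting each from a random set. Given a graph with $n$ vertices and $kn$ edges, we seek a connected set whose neighbourhood contains a subgraph with $k-(1+o(1))\ln k$ edges per vertex. The proof in~\cite{GNTT} loses a logarithm by passing to an almost regular subgraph. We avoid this loss as follows.

We take a minimal subgraph for a density condition that depends on the number of vertices, in the spirit of Koml\'os and Szemer\'edi~\cite{KS}. We thin and orient it so that all out-degrees equal $k$. Either Theorem~\ref{thm:regular} applies to a small subgraph and finishes the proof, or many arcs leave every small set. In the second case we sample vertices with probability about $(\ln k)/k$. A given vertex then fails to be dominated by a large component of the sample with probability at most $k^{-1/2-\Omega(1)}$. This is just small enough to repair or discard all failures cheaply, whatever the degree sequence (Section~\ref{sec:perc}). Finally we pass to a single component by adapting a merging argument from~\cite{GNTT} (Section~\ref{sec:local}).

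\section{Preliminaries}

Graphs are finite and simple. We write $|G|$ and $e(G)$ for the numbers of vertices and edges, and $\rho(G)=e(G)/|G|$ for the \emph{density}, which is half the average degree. For $W\subseteq V(G)$, let $e(W)$ and $\comp(W)$ be the numbers of edges and components of $G[W]$. Let $N(W)$ be the set of vertices outside $W$ with a neighbour in $W$, and let $N[W]=W\cup N(W)$. The set $W$ is \emph{connected} if $\comp(W)=1$. We write $y_+=\max\{y,0\}$.

A \emph{dominated subgraph} of $G$ is a non-empty subgraph of $G[N(X)]$ for some connected set $X$. A dominated subgraph of a subgraph of $G$ is also a dominated subgraph of $G$. Prepending $X$ to a model shows that
\begin{equation}\label{eq:prepend}
h(G)\ge h(H)+1\qquad\text{for every dominated subgraph $H$ of $G$.}
\end{equation}

If $B$ is binomial with $N$ trials and success probability $p>0$, then
\begin{equation}\label{eq:binom}
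\E\,\frac1{1+B}=\frac{1-(1-p)^{N+1}}{(N+1)p}\le\frac1{(N+1)p}.
\end{equation}

We also use a standard fact going back to Duchet and Meyniel~\cite{DM}: a dominating set $D$ of a connected graph can be made connected by adding at most $2\comp(D)$ vertices. Indeed, as long as $D$ is disconnected, two of its components are at distance at most three.

\section{Almost regular graphs}

We track the mean square of the amounts by which degrees fall short of a target. Vertices with a shortfall are sampled at a higher rate.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
It suffices to prove $h(G)\ge(1-2\eps)k/\ln k$ for $0<\eps<1/2$. Put
\[
\ell=\ln k,\qquad s=\lceil\ell/(1-\eps)\rceil,\qquad \alpha=\eps^4/4,\qquad
\Phi_x(H)=\sum_{v\in V(H)}(x-\deg_Hv)_+^2 .
\]
Implicit constants in this proof depend only on $\eps$.

\begin{claim}
There is $C_0=C_0(\eps)$ such that the following holds for every $\eta>0$ and all $k\ge k_0(\eps,\eta)$. Let $x\in[\eps k,k]$ be an integer and let $0\le\theta\le\alpha$. Let $H$ be a non-empty graph with maximum degree at most $\eta k\ell$ and $\Phi_x(H)\le\theta k^2|H|$. Then $H$ has a dominated subgraph $H'$ with
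\[
\Phi_{x-s}(H')\le\theta'k^2|H'|,\qquad\text{where }\theta'=\theta+C_0(\theta+\eta)\ell/k.
\]
\end{claim}

To prove the claim, we may assume that no non-empty proper induced subgraph of $H$ satisfies its hypotheses. Then $H$ is connected. Also $n:=|H|\ge2$, since $x^2>\alpha k^2$. Put
\[
a_v=(x-\deg v)_+,\qquad \sigma_v=\sum_{u\in N(v)}a_u .
\]
By minimality, every vertex $v$ satisfies
\[
\Phi_x(H)-\theta k^2\le\theta k^2(n-1)<\Phi_x(H-v)\le\Phi_x(H)-a_v^2+2\sigma_v+\deg v .
\]
If $\deg v<(1-\eps)x$, then $a_v^2\ge\eps^4k^2=4\alpha k^2$, so $2\sigma_v\ge3\alpha k^2-k\ge2\alpha k^2$. Thus every $v$ satisfies
\begin{equation}\label{eq:either}
\deg v\ge(1-\eps)x\qquad\text{or}\qquad\sigma_v\ge\alpha k^2 .
\end{equation}
In both cases $\deg v\ge\alpha k$, as every $a_u$ is at most $k$.

Form a random set $R$ by including each vertex $u$ independently with probability
\[
p_u=\frac sx+\frac{\ell a_u}{\alpha k^2}.
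\]
Note that $\ell/k\le p_u=O(\ell/k)$. By \eqref{eq:either}, $\sum_{u\in N(v)}p_u\ge\ell$ for every $v$. Hence the set $U=V(H)\setminus N[R]$ has $\E|U|\le n/k$. By \eqref{eq:binom} and stochastic domination,
\[
\E\comp(R)\le\sum_vp_v\,\E\,\frac1{1+|N(v)\cap R|}\le\sum_v\frac{p_v}{\alpha\ell}=O(n/k).
\]
The set $R\cup U$ is dominating. So it extends to a connected dominating set $X$ with $\E|X\setminus R|=O(n/k)$. Let $H'=H-X$. Then
\begin{equation}\label{eq:order}
\E|H'|\ge(1-O(\ell/k))\,n .
\end{equation}

For each $v$ fix, independently of $R$, a set $N_v\subseteq N(v)$ of size $\min\{x,\deg v\}=x-a_v$. Put $Y_v=|N_v\cap R|-s$. Then
\[
x-s-|N(v)\setminus R|\le a_v+Y_v,\qquad
\E Y_v\le\frac{\ell\sigma_v}{\alpha k^2},\qquad \E Y_v^2=O(\ell^2).
\]
The function $y\mapsto(x-s-y)_+^2$ is $2k$-Lipschitz on $[0,\infty)$, and the degrees in $X\setminus R$ sum to at most $\eta k\ell|X\setminus R|$. Therefore
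\[
\Phi_{x-s}(H')\le\sum_{v\in V(H)}(a_v+Y_v)^2+2k\cdot\eta k\ell\,|X\setminus R| .
\]
Since $a_v=0$ whenever $\deg v\ge k$, we have
\[
\sum_va_v\sigma_v=\sum_{uv\in E(H)}2a_ua_v\le\sum_va_v^2\deg v\le k\,\Phi_x(H).
\]
Taking expectations, and using $\ell\le\eta k$, we get
\[
\E\,\Phi_{x-s}(H')\le\Bigl(1+\frac{2\ell}{\alpha k}\Bigr)\Phi_x(H)+O(\ell^2n+\eta k\ell n)
\le\bigl(\theta+O((\theta+\eta)\ell/k)\bigr)k^2n .
\]
With \eqref{eq:order}, this gives $\E\bigl(\theta'k^2|H'|-\Phi_{x-s}(H')\bigr)>0$ for a suitable $C_0=C_0(\eps)$. In an outcome where this quantity is positive, $H'$ is non-empty. The claim follows.

Now take $\eta=\alpha e^{-C_0}$, and put $x_i=k-is$ and $\theta_i=\eta\bigl((1+C_0\ell/k)^i-1\bigr)$. Then $\Phi_{x_0}(G)=0$ and $\theta_{i+1}=\theta_i+C_0(\theta_i+\eta)\ell/k$. For $0\le i\le(1-\eps)k/s$ we have $x_i\ge\eps k$ and $\theta_i\le\eta e^{C_0}=\alpha$. So we can apply the claim successively for all these $i$. By \eqref{eq:prepend},
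\[
h(G)\ge(1-\eps)k/s\ge(1-2\eps)k/\ell. \qedhere
\]
\end{proof}

\section{Random sets in oriented graphs}\label{sec:perc}

A \emph{$k$-out graph} is a simple graph with an orientation in which every vertex has out-degree exactly $k$. Degrees, neighbourhoods and connectivity refer to the underlying graph, and $N^+(u)$ is the set of out-neighbours of $u$. If there are $n$ vertices, the degrees sum to $2kn$. The number of arcs leaving a vertex set $W$ is
\[
\partial(W)=k|W|-e(W).
\]

In the next lemma, $G$ is a $k$-out graph on $n$ vertices, $m$ is a positive integer, and $R$ contains each vertex independently with probability $p\in(0,1)$. A \emph{cluster} is the vertex set of a component of $G[R]$. A cluster $C$ is \emph{large} if $|N[C]|\ge m$. Let $L$ be the union of the large clusters. The proof uses the exploration process that is standard in site percolation; see, for example,~\cite{DiK}.

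\begin{lemma}\label{lem:explore}\leavevmode
\begin{enumerate}
\item[(a)] $\E\comp(L)\le n/m$.
\item[(b)] Let $Q$ be a non-empty vertex set and let $\lambda,z>0$. Suppose that
\[
p(1-e^{-\lambda})\,\partial(W)-\lambda|W|\ge zk
\]
for every vertex set $W$ with $\min\{|Q|,m\}\le|W|\le2m$. Then $\Prob(Q\cap L=\emptyset)\le e^{-z}$.
\end{enumerate}
\end{lemma}

\begin{proof}
To \emph{test} a vertex is to reveal whether it lies in $R$.

(a) Condition on $v\in R$. Find the cluster $C_v$ of $v$ by repeatedly testing an untested neighbour of the part found so far. This takes $|N[C_v]|-1$ tests. Append independent dummy trials with success probability $p$, and let $B$ be the number of successes among the first $m-1$ trials. Then $B$ is binomial, and $|C_v|\ge1+B$ if $C_v$ is large. Since $\comp(L)=\sum_{v\in L}1/|C_v|$, inequality \eqref{eq:binom} gives $\E\comp(L)\le np/(mp)=n/m$.

(b) We grow a set $W$, initially empty. A \emph{checkpoint} is a moment at which every vertex of $W$ has been tested. At a checkpoint, we stop if $Q\subseteq W$, and otherwise add one vertex of $Q\setminus W$ to $W$. At any other moment we test an untested vertex $u\in W$, and add $N(u)$ to $W$ if $u\in R$. All choices follow a fixed ordering of the vertices.

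Let $u_i$ be the $i$th vertex tested, and let $\xi_i$ be the indicator of $u_i\in R$. Let $y_i=|N^+(u_i)\setminus W|/k\in[0,1]$, evaluated just before this test. By concavity, $1-e^{-\lambda y_i}\ge(1-e^{-\lambda})y_i$. So, conditionally on the earlier tests, the expectation of $e^{-\lambda\xi_iy_i}$ is
\[
1-p(1-e^{-\lambda y_i})\le\exp\bigl(-p(1-e^{-\lambda})y_i\bigr).
\]
It follows that
\[
M_j=\exp\Bigl(p(1-e^{-\lambda})\sum_{i\le j}y_i-\lambda\sum_{i\le j}\xi_iy_i\Bigr),
\]
held constant once the process stops, is a non-negative supermartingale with $M_0=1$. By the maximal inequality, $\Prob(\max_jM_j\ge e^z)\le e^{-z}$.

Consider a checkpoint reached after $j$ tests. Every arc now leaving $W$ was counted when its tail was tested, so $k\sum_{i\le j}y_i\ge\partial(W)$. The $i$th test added at least $k\xi_iy_i$ new vertices to $W$, so $k\sum_{i\le j}\xi_iy_i\le|W|$. Hence $M_j\ge e^z$ if $\min\{|Q|,m\}\le|W|\le2m$.

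Suppose that $Q\cap L=\emptyset$. Between consecutive checkpoints, $W$ gains either a single vertex of $Q\setminus R$, or a subset of $N[C]$ for a cluster $C$ meeting $Q$. So it gains at most $m$ vertices. At the last checkpoint $W\supseteq Q$. Thus there is a first checkpoint with $|W|\ge\min\{|Q|,m\}$, and it has $|W|\le2m$. Hence $\max_jM_j\ge e^z$, which proves (b).
\end{proof}

The next proposition is the main step. It makes no assumption on the maximum degree.

\begin{proposition}\label{prop:step}
Let $0<\eps\le1/10$ and $A\ge\eps^{-1}\ln(1/\eps)$. Let $k$ be sufficiently large in terms of $\eps$, and put $\ell=\ln k$. Let $G$ be a $k$-out graph on $n$ vertices. Let $m$ be an integer with $m\ge k$ and $m\ge\min\{n,k^{3/2}\}/\ell$. Suppose that
\begin{equation}\label{eq:expand}
\partial(W)\ge\max\Bigl\{\frac{k^2}2,\ \frac{Ak}{\ell}|W|\Bigr\}
\qquad\text{whenever }k\le|W|\le2m .
\end{equation}
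Then there is a vertex set $S$ such that, with $T=N(S)$,
\[
\comp(S)\le\frac{4n}{\eps m},\qquad |T|\ge(1-\eps)n,\qquad \rho(G[T])\ge k-(1+8\eps)\ell .
\]
\end{proposition}

\begin{proof}
Asymptotic notation refers to $k\to\infty$ with $\eps$ fixed, uniformly in $G$ and $m$. Let $p=(1+4\eps)\ell/k$, define $R$ and $L$ as above, and put
\[
F=V(G)\setminus N[L],\qquad U=V(G)\setminus N[R].
\]
Call a vertex \emph{heavy} if its degree exceeds $k^{3/2}$. There are at most $2n/\sqrt k$ heavy vertices, so at most $2n\sqrt k$ arcs have a heavy tail.

\medskip\noindent\emph{Step 1: failure probabilities.}
Let $\lambda=\ln(1/\eps)$. If $k\le|W|\le2m$, then \eqref{eq:expand} gives $\lambda|W|\le\eps\ell\,\partial(W)/k$, so
\[
p(1-e^{-\lambda})\partial(W)-\lambda|W|
\ge\bigl((1+4\eps)(1-\eps)-\eps\bigr)\frac{\ell\,\partial(W)}k
\ge(1+\eps)\frac{\ell\,\partial(W)}k .
\]
A vertex $v$ lies in $F$ exactly when $Q=N[v]$ is disjoint from $L$, and $\min\{|Q|,m\}\ge k$. Since $\partial(W)\ge k^2/2$, Lemma~\ref{lem:explore}(b) gives
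\begin{equation}\label{eq:fail}
\Prob(v\in F)\le k^{-(1+\eps)/2}\qquad\text{for every }v.
\end{equation}
If $v$ is heavy, then $n>k^{3/2}$ and $\min\{|Q|,m\}\ge k^{3/2}/\ell$. All sets $W$ relevant to the lemma then have $\partial(W)\ge Ak^{5/2}/\ell^2\ge2k^2$. Therefore
\begin{equation}\label{eq:heavy}
\Prob(v\in F)\le k^{-2}\qquad\text{for every heavy }v.
\end{equation}
Also $\Prob(v\in U)\le(1-p)^k\le k^{-1-4\eps}$ for every $v$.

Enlarging $R$ can only enlarge $L$, so $\Prob(v\in F\mid v\in R)\le\Prob(v\in F)$. As $R\setminus L\subseteq F$, inequality \eqref{eq:fail} gives
\[
\E|R\setminus L|\le pnk^{-(1+\eps)/2}=o(nk^{-3/2}).
\]

\medskip\noindent\emph{Step 2: choosing an outcome.}
Call an arc $u\to v$ \emph{bad} if $v\in U$, or if $v\in F$ and at least one of $u,v$ is heavy. By Step 1, the expected number of bad arcs is at most
\[
kn\cdot k^{-1-4\eps}+kn\cdot k^{-2}+2n\sqrt k\cdot k^{-(1+\eps)/2}=o(n).
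\]
Also $\E(|F|+3|R|)=o(n)$. By Markov's inequality, with probability $1-o(1)$,
\begin{equation}\label{eq:good1}
\text{at most $n$ arcs are bad},\qquad |R\setminus L|\le nk^{-3/2},\qquad |F|+3|R|\le\eps n .
\end{equation}
Let $I$ be the number of arcs with head in $R$, so $\E I=pkn$. By Markov's inequality and Lemma~\ref{lem:explore}(a), the inequalities
\begin{equation}\label{eq:good2}
I\le(1+\eps)pkn,\qquad \comp(L)\le\frac{4n}{\eps m}
\end{equation}
both hold with probability at least $1-\frac1{1+\eps}-\frac\eps4\ge\frac\eps4$. Fix an outcome satisfying \eqref{eq:good1} and \eqref{eq:good2}.

\medskip\noindent\emph{Step 3: repair.}
Start with $S=L$. Suppose there is an arc $u\to v$ that is not bad and has $u\in N(S)$ and $v\notin N[S]$. Then $v\in F$. So neither $u$ nor $v$ is heavy, and $v\notin U$. Choose $r\in R\cap N[v]$, and note that $r\notin S$ because $v\notin N[S]$. Add $u$, $v$ and $r$ to $S$. This does not increase $\comp(S)$. Repeat while possible.

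Each repetition adds a new vertex of $R\setminus L$. So at the end, $S\setminus R$ consists of at most $2|R\setminus L|$ vertices, none of them heavy. By \eqref{eq:good1}, their degrees sum to at most $2n$. The set $T=N(S)$ satisfies
\[
|T|\ge n-|F|-|S|\ge n-|F|-3|R|\ge(1-\eps)n .
\]
Every arc leaving $T$ has its head in $R$, has its head in $S\setminus R$, or is bad. Hence
\[
\partial(T)\le(1+\eps)(1+4\eps)\ell n+3n\le(1+6\eps)\ell n\le(1+8\eps)\ell|T| .
\]
Since $e(T)=k|T|-\partial(T)$, the proposition follows.
\end{proof}

\section{Passing to one component}\label{sec:local}

Part (b) of the next lemma adapts the merging procedure used for unbalanced bipartite graphs in~\cite[Section~3.2.3]{GNTT}.

\begin{lemma}\label{lem:local}
Let $G$ be a $k$-out graph on $n$ vertices, with $k\ge1$. Let $S\subseteq V(G)$, put $c=\comp(S)$ and $T=N(S)$, and suppose that $|T|\ge n/2$. Write $\rho=\rho(G[T])$.
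\begin{enumerate}
\item[(a)] $G$ has a dominated subgraph of density at least $\rho-4c$.
\item[(b)] If $c\le n/k^3$, then $G$ has a dominated subgraph of density at least $\rho-16$.
\end{enumerate}
\end{lemma}

\begin{proof}
A single vertex of $T$ is a dominated subgraph, so in each part we may assume that the claimed bound is positive.

We maintain a partition of $S\cup T$ into \emph{cells}. Each cell $P$ has a connected \emph{core} $X_P$ with $X_P\subseteq P\subseteq N[X_P]$. Vertices of $T$ that lie in no core are \emph{free}. Initially the cores are the components of $G[S]$, and each vertex of $T$ joins the cell of one adjacent core.

(a) While some edge joins free vertices $u,v$ of different cells, merge these two cells. The new core consists of the two old cores together with $u$ and $v$. There are at most $c$ merges, and each reduces the number of edges between free vertices by at most $2n$. At the end, let $T_P=P\setminus X_P\subseteq N(X_P)$. Then
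\[
\sum_Pe(T_P)\ge e(T)-2cn\ge(\rho-4c)|T|,\qquad \sum_P|T_P|\le|T| .
\]
So some non-empty $G[T_P]$ has density at least $\rho-4c$.

(b) Call a vertex \emph{low} if its degree in $G$ is at most $k^2$. At most $2n/k$ vertices are not low. Since out-degrees equal $k$, at most $2n$ edges have no low end.

For a free vertex $v$, let $\mathcal P(v)$ be the set of cells that do not contain $v$ but contain a free low neighbour of $v$. Put $\mu(v)=|\mathcal P(v)|$. While some free $v$ has $\deg v\le k^3\mu(v)$, merge the cell of $v$ with all cells in $\mathcal P(v)$. The new core consists of the old cores, the vertex $v$, and one free low neighbour of $v$ from each cell in $\mathcal P(v)$. It is connected.

Such a merge reduces the number of cells by $\mu(v)\ge1$. The vertices that cease to be free have total degree at most $(k^3+k^2)\mu(v)\le2k^3\mu(v)$. Over the whole process, these degrees therefore sum to at most $2k^3c\le2n$. When the process ends,
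\begin{equation}\label{eq:mu}
\sum_{v\text{ free}}\mu(v)\le\sum_v\frac{\deg v}{k^3}=\frac{2n}{k^2}.
\end{equation}

For each free $v$ and each $P\in\mathcal P(v)$, choose a free low neighbour of $v$ in $P$. Let $Z$ be the set of chosen vertices. By \eqref{eq:mu}, their degrees sum to at most $2n$. Let $T^*$ be the set of free vertices outside $Z$. For each cell $P$, put
\[
X'_P=X_P\cup(Z\cap P),\qquad T_P=\{v\in T^*: v\in P\text{ or }P\in\mathcal P(v)\}.
\]
Then $X_P'$ is connected and $T_P\subseteq N(X'_P)$.

If $uv$ is an edge of $G[T^*]$ and $u$ is low, then both $u$ and $v$ lie in $T_P$, where $P$ is the cell of $u$. Since $e(T^*)\ge e(T)-4n$, we obtain
\[
\sum_Pe(T_P)\ge e(T)-6n\ge(\rho-12)|T| .
\]
By \eqref{eq:mu}, $\sum_P|T_P|\le|T|+2n/k^2\le(1+4/k^2)|T|$. So some non-empty $G[T_P]$ has density at least $(\rho-12)/(1+4/k^2)$. This is at least $\rho-16$, because $16<\rho\le k$.
\end{proof}

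\section{The upper bound in Theorem~\ref{thm:main}}

Fix $0<\eps\le1/10$, and let $\eta$ be given by Theorem~\ref{thm:regular}. Define the constants
\[
A=\max\{\eta^{-1},\ \eps^{-1}\ln(1/\eps)\},\qquad \Lambda=\exp\bigl((3A+1)/\eps\bigr).
\]
Let $t$ be sufficiently large in terms of $\eps$, and put
\[
s=(1+9\eps)\ln t,\qquad b(n)=\eps t\ln\bigl(\min\{n,t^4\}\bigr).
\]
The function $b$ is non-decreasing, and $0\le b(n)\le4\eps t\ln t$ for $n\ge1$. Call a non-empty graph $G$ \emph{$x$-rich} if $\rho(G)\ge x+b(|G|)$.

\begin{proposition}\label{prop:induction}
For each integer $j$ with $0\le j\le t$, every $(t+js)$-rich graph $G$ has $h(G)\ge j$.
\end{proposition}

Every graph of density at least $t+(1+13\eps)t\ln t$ is $(t+ts)$-rich. Since $\eps$ is arbitrary, the case $j=t$ gives $d(t)\le(2+o(1))\,t\ln t$.

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Let $j\ge1$ and $x=t+js$. We may replace $G$ by an $x$-rich subgraph with as few vertices as possible. Put
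\[
n=|G|,\qquad k=\lfloor x+b(n)\rfloor,\qquad \ell=\ln k .
\]
Then $t\le k\le3t\ln t$, so $\ln t\le\ell\le(1+o(1))\ln t$.

Suppose first that $G$ has a subgraph with minimum degree at least $k$ and at most $\eta k\ell$ vertices. Then Theorem~\ref{thm:regular} gives
\[
h(G)\ge(1-\eps)k/\ell\ge(1-\eps)js/\ell\ge j .
\]
So assume that there is no such subgraph.

\medskip\noindent\emph{Orientation.}
By minimality, every non-empty proper subset $W$ of $V(G)$ satisfies
\begin{equation}\label{eq:minimal}
e(W)<(x+b(|W|))\,|W|\le(x+b(n))\,|W| .
\end{equation}
Since $e(G)\ge(x+b(n))n$, taking complements shows that every vertex set $Y$ meets at least $k|Y|$ edges. By Hall's theorem, we can assign to each vertex $k$ incident edges, with no edge assigned twice. Orient each assigned edge away from its vertex and delete the other edges. This gives a spanning $k$-out subgraph $D$ of $G$. From now on $\partial$ refers to $D$.

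\medskip\noindent\emph{Expansion.}
Put
\[
w_0=\frac{k\ell}{2A},\qquad w_1=\frac{\min\{n,t^4\}}{\Lambda},\qquad
m=\Bigl\lfloor\frac{\max\{w_0,w_1\}}2\Bigr\rfloor .
\]
As $t$ is large, $m\ge w_0/3\ge k$ and $m\ge w_1/3\ge\min\{n,k^{3/2}\}/\ell$. We check \eqref{eq:expand} for a set $W$ with $k\le|W|\le2m$.

Suppose that $|W|\le w_0$. Since $w_0\le\eta k\ell$, every non-empty subgraph of $G[W]$ has a vertex of degree less than $k$. Deleting such vertices until $k$ remain shows that $e(W)\le k(|W|-k)+k^2/2$. Hence
\[
\partial(W)\ge k^2/2\ge Ak|W|/\ell .
\]
Otherwise $w_0<|W|\le w_1$. Then $b(n)-b(|W|)\ge\eps t\ln\Lambda=(3A+1)t$. Using \eqref{eq:minimal} and $k\le3t\ell$, we get
\[
\partial(W)\ge\bigl(b(n)-b(|W|)-1\bigr)|W|\ge3At|W|\ge Ak|W|/\ell\ge k^2/2 .
\]
So \eqref{eq:expand} holds in both cases.

\medskip\noindent\emph{The next graph.}
Apply Proposition~\ref{prop:step} to $D$. It gives a set $S$ whose neighbourhood in $D$ has at least $n/2$ vertices and induces density at least $k-(1+8\eps)\ell$. The number $c$ of components of $D[S]$ satisfies
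\[
c\le\frac{4n}{\eps m}\le\frac{12\Lambda}{\eps}\max\Bigl\{1,\frac n{t^4}\Bigr\}.
\]
If $n\le t^4$, then $c\le12\Lambda/\eps$, and we apply Lemma~\ref{lem:local}(a). If $n>t^4$, then $c\le n/k^3$ because $k^3=o(t^4)$, and we apply Lemma~\ref{lem:local}(b). In both cases we obtain a dominated subgraph $H$ of $D$, and hence of $G$, with
\[
\rho(H)\ge k-(1+8\eps)\ell-48\Lambda/\eps\ge x+b(n)-s\ge x-s+b(|H|).
\]
The middle inequality holds because $k>x+b(n)-1$, $\ell\le(1+o(1))\ln t$ and $t$ is large. Thus $H$ is $(t+(j-1)s)$-rich. By induction and \eqref{eq:prepend}, $h(G)\ge h(H)+1\ge j$.
\end{proof}

\section{The lower bound in Theorem~\ref{thm:main}}

We use a first-moment argument, as Illingworth and Wood~\cite{IW} did for $G(n,p)$, but apply it to an unbalanced bipartite graph.

Fix $q\in(0,1)$, $\eps\in(0,1/2)$ and a positive integer $M$. Let $G$ be the random bipartite graph with parts $V_1,V_2$ of sizes $n$ and $Mn$, in which each edge is present independently with probability $q$. Put
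\[
\beta=-\ln(1-q),\qquad s=\frac{(1-\eps)\ln n}{\beta},\qquad r=\Bigl\lceil\frac n{\ln^2n}\Bigr\rceil .
\]
Let $\mathcal E$ be the event that there are disjoint sets $B_1,\dots,B_r\subseteq V_1$, each of size at most $s$, and $r$ vertices of $V_2$ that each have a neighbour in every $B_i$.

A given vertex of $V_2$ has a neighbour in a given $B_i$ with probability at most $1-(1-q)^s=1-n^{\eps-1}$. For a fixed choice of sets and vertices, these $r^2$ events are independent. Hence
\[
\Prob(\mathcal E)\le(r+1)^n\,2^{Mn}\exp(-r^2n^{\eps-1})
\le\exp\Bigl(O(n\ln n)-\frac{n^{1+\eps}}{\ln^4n}\Bigr)=o(1).
\]

Suppose that $\mathcal E$ fails, and let $(X_1,\dots,X_h)$ be a dominating model with $h\ge r+1$. At most one $X_i$ is contained in the independent set $V_1$. So the last $r+1$ sets contain at least $r$ vertices of $V_2$. Each of these vertices has a neighbour in $X_i\cap V_1$ for every $i\le h-r-1$. Thus at most $r-1$ of these indices $i$ have $|X_i\cap V_1|\le s$. At most $n/s$ indices have $|X_i\cap V_1|>s$. So with probability $1-o(1)$,
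\begin{equation}\label{eq:lower}
h(G)\le\frac ns+2r=(1+o(1))\frac{\beta n}{(1-\eps)\ln n}.
\end{equation}
By Chernoff's bound, with probability $1-o(1)$ all degrees are asymptotic to their means. The average degree is then $(1+o(1))\,2Mqn/(M+1)$.

Given a large $t$, take $n=\lfloor(1-2\eps)\beta^{-1}t\ln t\rfloor$. Then \eqref{eq:lower} gives $h(G)<t$, and so
\[
\liminf_{t\to\infty}\frac{d(t)}{t\ln t}\ge(1-2\eps)\cdot\frac q\beta\cdot\frac{2M}{M+1}.
\]
The right-hand side tends to $2$ as $\eps,q\to0$ and $M\to\infty$. This completes the proof of Theorem~\ref{thm:main}.\qed

\medskip
With $M=1$, all degrees of $G$ are $(1+o(1))qn$. Letting $\eps,q\to0$ in \eqref{eq:lower} shows that the leading constant in Theorem~\ref{thm:regular} is best possible. We do not know whether the bound on the maximum degree in that theorem can be removed.

\end{document}
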